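\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{Majority colouring digraphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreutzer, Oum, Seymour, van der Zypen and Wood conjectured that the vertices of any digraph can be 3-coloured so that no vertex shares its colour with more than half of its out-neighbours. Anastos, Cooley, Kang and Kwan proved this for random digraphs, and proposed digraphs of large girth as a next step. We prove the conjecture for all digraphs with maximum degree $\Delta$ and girth at least $C\log\Delta$. Isolated short cycles are permitted, so this includes the case of sparse random digraphs.

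We also obtain a result with no restriction on in-degrees. If the maximum \emph{out}-degree is $\Delta$ and the girth is at least $C(\log\log\Delta)^2$, then the conjecture holds up to rounding, and it holds exactly if the out-degrees are even.

The proofs are based on a process that starts from a random bipartition and never recolours a vertex. We analyse it by comparison with a random walk, treating all degrees at once.
\end{abstract}

\maketitle

\section{Introduction}

In a maximum cut of a graph, every vertex has at most half of its neighbours on its own side. The analogous statement for out-neighbours in a directed graph is false, as an odd directed cycle shows. It is a well-known open problem whether one additional part is enough to repair it. In this paper we study this problem for digraphs with few short cycles. We begin with some background.

\subsection{Majority colourings}

All digraphs in this paper are finite, with no loops or parallel arcs. A vertex of a vertex-coloured digraph is \emph{majority-coloured} if its colour appears on at most half of its out-neighbours. A \emph{majority colouring} is one in which this holds for every vertex. Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} showed that four colours always suffice, and made the following conjecture.

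\begin{conjecture}\label{conj}
Every digraph has a majority 3-colouring.
\end{conjecture}

There are two main kinds of evidence for Conjecture~\ref{conj}. First, a uniformly random colouring succeeds with positive probability when the minimum out-degree $\delta$ is at least $1200$ and all in-degrees are at most $e^{\delta/72}/(12\delta)$; see \cite[Theorem~4]{KOSZW}. Second, Anastos, Lamaison, Steiner and Szab\'o~\cite{ALSS} used lists of size two to prove the conjecture for digraphs with chromatic number at most 6, dichromatic number at most 3, or maximum out-degree at most 4. For general digraphs, three colours are known to suffice if one half is replaced by two thirds~\cite{GKP,KS}. List and fractional versions are studied in \cite{ABG,ALSS,BM}.

\subsection{Random digraphs and large girth}

Neither kind of result covers digraphs of moderate degree, or digraphs with a mixture of small and large degrees. Progress here was made by Anastos, Cooley, Kang and Kwan~\cite{ACKK}, who proved that the binomial random digraph $\mathbb D(n,p)$ has a majority 3-colouring with high probability, for any $p=p(n)$. They first majority-colour almost all vertices by a random recolouring process, whose analysis is computer-assisted. They then deal with the remaining vertices using the randomness of the digraph.

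They suggested that the result might extend to arbitrary digraphs of large girth, and discussed this in connection with a possible route to Conjecture~\ref{conj} (see \cite[Section~1.5 and Remark~4.6]{ACKK}). However, both halves of their argument meet obstacles. Their recurrence does not contract at out-degrees 7, 9 and 11, so it has to be averaged over a Poisson degree distribution. Their completion step needs small linear-sized vertex sets to be very sparse, which does not follow from a girth assumption. We also note that digraphs of large girth can have arbitrarily large chromatic and dichromatic number~\cite{HM}, so the results of \cite{ALSS} do not apply.

\subsection{Results}

Unless we say otherwise, \emph{degree}, \emph{distance}, \emph{cycle} and \emph{girth} refer to the underlying undirected multigraph, in which two opposite arcs form a cycle of length 2. A \emph{ball} of radius $g$ is the subgraph induced by the vertices within distance $g$ of some vertex.

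Our first theorem proves Conjecture~\ref{conj} for digraphs whose girth is at least a large multiple of the logarithm of the maximum degree. In fact, short cycles are allowed if they are far apart.

\begin{theorem}\label{thm:exact}
There is a constant $C$ such that the following holds. Let $D$ be a digraph with maximum degree at most $\Delta$, where $\Delta\ge2$. If every ball of radius $C\log\Delta$ contains at most one cycle, then $D$ has a majority 3-colouring.
\end{theorem}

It was asked in \cite{KOSZW} whether Conjecture~\ref{conj} holds for \emph{regular} digraphs, in which all in- and out-degrees are equal. Large degrees are covered by \cite[Theorem~4]{KOSZW}, so Theorem~\ref{thm:exact} has the following consequence.

\begin{corollary}
There is a constant $g$ such that every regular digraph of girth at least $g$ has a majority 3-colouring.
\end{corollary}

Our second theorem makes no assumption on in-degrees. This rules out a direct application of the local lemma, since one vertex can take part in arbitrarily many constraints. The girth requirement is also much weaker. The price is that we must round up at vertices of odd out-degree.

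\begin{theorem}\label{thm:out}
There is a constant $C$ such that the following holds. Let $D$ be a digraph with maximum out-degree at most $\Delta$, where $\Delta\ge16$, and with girth at least $C(\log\log\Delta)^2$. Then $D$ has a 3-colouring in which every vertex $v$ shares its colour with at most $\lceil\deg^+(v)/2\rceil$ of its out-neighbours.

In particular, if all out-degrees are even, then $D$ has a majority 3-colouring.
\end{theorem}

Finally, if a few exceptional vertices are permitted, no degree assumption is needed at all.

\begin{theorem}\label{thm:almost}
There is a constant $C$ such that the following holds for all $\varepsilon\in(0,1/2]$. Every $n$-vertex digraph of girth at least $C\log(1/\varepsilon)$ has a 3-colouring in which all but at most $\varepsilon n$ vertices are majority-coloured.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:exact} contains the existence statement in \cite[Theorem~1.6]{ACKK}. As explained there, a random colouring handles $p\ge200\log n/n$. For smaller $p$, with high probability the maximum degree is at most $\log^2n$. A ball of radius $g$ with two cycles contains a subgraph with $k\le4g+1$ vertices and $k+1$ arcs. For $k=O(\log\log n)$, the expected number of such subgraphs is at most $n^k(k^2p)^{k+1}\le n^{-1+o(1)}$.
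\end{remark}

\subsection{Further directions}

We do not prove Conjecture~\ref{conj} in full: our analysis depends on the independence provided by a tree-like structure. A natural intermediate problem is to find a common strengthening of our three theorems.

\begin{question}
Is there a constant $g$ such that every digraph of girth at least $g$ has a majority 3-colouring?
\end{question}

It would already be interesting to remove the rounding from Theorem~\ref{thm:out}, with any dependence of the girth on the maximum out-degree.

\section{Outline of the paper and proofs}

\subsection{Signs instead of recolouring}

Our colours are $+$, $-$ and $0$. Each vertex is given a sign, $+$ or $-$, and its final colour will be either its sign or $0$. If a vertex shares its sign with at most half of its out-neighbours, we call it \emph{happy}; it can take its sign as its colour immediately.

An unhappy vertex $v$ with sign $+$ must choose between $+$ and $0$. An undecided out-neighbour with sign $+$ threatens both options. A happy out-neighbour with sign $-$ threatens neither, and every other out-neighbour threatens at most one. So $v$ can make a safe and permanent choice once out-neighbours of the first kind no longer outnumber those of the second kind. This refines the observation in \cite{ALSS} that an out-neighbour with a different two-element list threatens at most one colour.

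Now choose the signs at random. On a tree, any vertex that is undecided with sign $+$ would have been happy with sign $-$. Hence the difference between the two counts behaves like a random walk with nonpositive drift. We show that the drift becomes more favourable as the process goes on, which gives Theorem~\ref{thm:almost}.

\subsection{Finishing the colouring}

If the process gets stuck, then there is a directed cycle of undecided vertices with a common sign. To prove Theorem~\ref{thm:exact}, we use the local lemma to exclude long paths of this kind. We only need one path on each cycle, and we select it using a weighting of the vertices.

For Theorem~\ref{thm:out}, rounding provides one unit of slack. This makes our bound on the probability of being undecided \emph{square} in each round, even if some out-neighbours are precoloured arbitrarily. We assign heights to the vertices, so that arcs descend slowly and each vertex is reached by few vertices of comparable height. Each vertex regards its much higher out-neighbours as precoloured. We then choose the signs one height at a time, applying the local lemma at each stage.

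Our weightings are close relatives of the Perron--Frobenius weightings in \cite{GKP,KS}. A level function is also combined with the local lemma, for a different problem on digraphs, in \cite{Av}. Fixing variables in stages while controlling conditional probabilities is familiar from algorithmic versions of the local lemma~\cite{MR,FG}.

\subsection{Organisation}

We define the process in Section~\ref{sec:process}. In Section~\ref{sec:trees} we analyse it on trees and prove Theorem~\ref{thm:almost}. Theorems~\ref{thm:exact} and~\ref{thm:out} are proved in Sections~\ref{sec:exact} and~\ref{sec:out}. Both use the following form of the local lemma, obtained by taking $x_A=2\Pr[A]$ in \cite[Lemma~5.1.1]{AS}.

\begin{lemma}\label{lem:lll}
Consider finitely many events, each determined by some of a family of independent random variables. Suppose that for each event $A$, the probabilities of $A$ and of the other events sharing a variable with $A$ sum to at most $1/4$. Then with positive probability none of the events occurs.
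\end{lemma}

\section{A colouring process}\label{sec:process}

This section is deterministic. Let $D$ be a digraph, and write $d(v)=\deg^+(v)$. The process takes the following input.
\begin{itemize}
\item Each vertex $v$ has a \emph{sign} $\sigma(v)\in\{+,-\}$.
\item Each vertex $v$ has an integer \emph{tolerance} $t(v)\ge\lfloor d(v)/2\rfloor$. Its \emph{slack} is $s(v)=2t(v)+1-d(v)\ge0$.
\item Each arc is either \emph{near} or \emph{far}, and each far arc has a \emph{label} in $\{+,-,0\}$.
\end{itemize}
A label stands for a colour already given to the head of the arc. In the proofs of Theorems~\ref{thm:exact} and~\ref{thm:almost}, all arcs will be near. We speak of near and far out-neighbours in the obvious way, and a \emph{near walk} is a directed walk using only near arcs.

For a sign $\tau$, let $n_\tau(v)$ be the number of near out-neighbours of $v$ with sign $\tau$, and let $f_\tau(v)$ be the number of far arcs from $v$ with label $\tau$. Say that $v$ \emph{accepts} $\tau$ if
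\[
n_\tau(v)+f_\tau(v)\le t(v).
\]
Since $d(v)\le2t(v)+1$, every vertex accepts at least one sign. Say that $v$ is \emph{happy} if it accepts $\sigma(v)$. Let $h_\tau(v)$ be the number of happy near out-neighbours of $v$ with sign $\tau$.

\begin{definition}
A vertex $v$ is \emph{$(\tau,0)$-blocked} if it does not accept $\tau$. For $i\ge0$, it is \emph{$(\tau,i+1)$-blocked} if it does not accept $\tau$ and
\begin{equation}\label{eq:blocked}
b^i_\tau(v)-h_{-\tau}(v)>f_{-\tau}(v)+s(v).
\end{equation}
Here $b^i_\tau(v)$ is the number of near out-neighbours of $v$ that have sign $\tau$ and are $(\tau,i)$-blocked. The \emph{rank} of $v$ is the least $i$ such that $v$ is not $(\sigma(v),i)$-blocked, or $\infty$ if there is no such $i$.
\end{definition}

Note that a vertex can be $(\tau,i)$-blocked whatever its own sign is. By induction, a $(\tau,i+1)$-blocked vertex is also $(\tau,i)$-blocked.

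\begin{definition}\label{def:rule}
The vertices of finite rank are coloured in increasing order of rank, by the following \emph{colouring rule}. For a vertex $v$ with sign $\tau$, let $A(v)$ consist of
\begin{itemize}
\item the heads of the far arcs from $v$ with label $\tau$, and
\item the near out-neighbours of $v$ with sign $\tau$, except for those that have smaller rank than $v$ and colour $0$.
\end{itemize}
Give $v$ the colour $\tau$ if $|A(v)|\le t(v)$, and the colour $0$ otherwise.
\end{definition}

In particular, a happy vertex has rank $0$ and is coloured with its sign.

\begin{lemma}\label{lem:correct}
Let $r\ge0$, and let $c$ be a colouring with $c(u)\in\{\sigma(u),0\}$ for all $u$. Suppose that each far arc is labelled with the colour of its head, and that all vertices of rank at most $r$ are coloured according to the colouring rule. Then every vertex $v$ of rank at most $r$ shares its colour with at most $t(v)$ out-neighbours.
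\end{lemma}

\begin{proof}
Let $v$ have sign $\tau$ and rank $i\le r$. Every out-neighbour with colour $\tau$ lies in $A(v)$, so we are done if $c(v)=\tau$.

Suppose that $c(v)=0$, so $|A(v)|\ge t(v)+1$. Then $v$ does not accept $\tau$, and $i\ge1$. Since $v$ is not $(\tau,i)$-blocked, we have
\[
b^{i-1}_\tau(v)\le h_{-\tau}(v)+f_{-\tau}(v)+s(v).
\]
Let $Z$ be the set of out-neighbours of $v$ with colour $0$. Every vertex in $A(v)\cap Z$ is a near out-neighbour with sign $\tau$ and rank at least $i$, so $|A(v)\cap Z|\le b_\tau^{i-1}(v)$. The out-neighbours counted by $h_{-\tau}(v)$ and $f_{-\tau}(v)$ lie outside $A(v)\cup Z$. Therefore
\[
|A(v)|+|Z|\le d(v)-h_{-\tau}(v)-f_{-\tau}(v)+b_\tau^{i-1}(v)\le d(v)+s(v)=2t(v)+1,
\]
and $|Z|\le t(v)$.
\end{proof}

The process is local in the following sense, as one sees by induction on $i$.

\begin{lemma}\label{lem:local}
Whether $v$ is $(\tau,i)$-blocked is determined by
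\begin{itemize}
\item the signs at the ends of the near walks from $v$ of lengths $1,\dots,i+1$, and
\item the labels of the far arcs leaving the ends of the near walks from $v$ of lengths $0,\dots,i$.
\end{itemize}
Together with $\sigma(v)$, these data determine whether $v$ has rank at most $i$. If it does, they also determine the colour that the rule gives to $v$.\qed
\end{lemma}

\section{Random signs on trees}\label{sec:trees}

\subsection{A random walk comparison}

Let $S_k$ be a sum of $k$ independent uniformly random elements of $\{-1,1\}$. For an integer $a\ge0$, put
\[
G_k(a)=\Pr[S_k>a]+\tfrac12\Pr[S_k=a].
\]
Then $G_k(a)\le G_k(0)=1/2$, and for $a\ge1$ we have
\begin{equation}\label{eq:heat}
G_{k+1}(a)=\tfrac12\big(G_k(a-1)+G_k(a+1)\big).
\end{equation}
Also, $G_k(a)$ is nondecreasing in $k$. Indeed, for $a\ge1$ it follows from \eqref{eq:heat} that
\[
G_{k+1}(a)-G_k(a)=\tfrac14\big(\Pr[S_k=a-1]-\Pr[S_k=a+1]\big)\ge0.
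\]
The next lemma measures the effect of retaining each upward step only with probability $\rho$.

\begin{lemma}\label{lem:walk}
Let $0<\rho\le1$. Let $X_k$ be a sum of $k$ independent steps, each equal to $1$ with probability $\rho/2$, to $-1$ with probability $1/2$, and to $0$ otherwise. Then for all integers $k,a,s\ge0$,
\[
\Pr[X_k>a+s]\le\rho^{s+1}G_k(a).
\]
\end{lemma}

\begin{proof}
First consider $a=s=0$. Interchanging upward and downward steps shows that $\Pr[X_k=-x]=\rho^{-x}\Pr[X_k=x]$. So, writing $p=\Pr[X_k=1]$ and $q=\Pr[X_k\ge2]$, we have $\Pr[X_k\ge0]\le1-p/\rho-q/\rho^2$. Conditioning on the last step gives
\[
\Pr[X_{k+1}>0]=\frac\rho2\Pr[X_k\ge0]+\frac{1-\rho}2(p+q)+\frac q2
\le\frac\rho2-\frac{\rho p}2-\frac{(1-\rho)^2q}{2\rho}\le\frac\rho2.
\]
As $X_0=0$, this proves the bound for all $k$.

Next consider $a=0$ and general $s$. The sequence $\rho^{-X_k}$ is a nonnegative martingale starting at $1$, so the walk reaches $s$ with probability at most $\rho^s$. Restarting the walk at its first visit to $s$ and using the previous case, we get $\Pr[X_k>s]\le\rho^{s+1}/2$, as required.

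Finally, fix $s$ and put $F_k(a)=\Pr[X_k>a+s]$. Since $F_k$ is nonincreasing, for $a\ge1$ we have
\[
F_{k+1}(a)=\tfrac\rho2F_k(a-1)+\tfrac{1-\rho}2F_k(a)+\tfrac12F_k(a+1)\le\tfrac12\big(F_k(a-1)+F_k(a+1)\big).
\]
We have $F_0=0$, and we have dealt with $a=0$. So the lemma follows from \eqref{eq:heat} by induction on $k$.
\end{proof}

\subsection{The recurrence}

Say that $v$ is \emph{$k$-tree-like} if distinct near walks from $v$ of length at most $k$ end at distinct vertices. In this case the near out-neighbours of $v$ are $(k-1)$-tree-like. If the girth exceeds $2k$, then every vertex is $k$-tree-like.

Fix arbitrary labels on the far arcs, and choose the signs independently and uniformly at random. Fix a sign $\tau$, and define
\[
x_i(v)=\Pr[v\text{ is $(\tau,i)$-blocked}],\qquad\mu(v)=\Pr[v\text{ accepts }{-\tau}].
\]
A $(\tau,i)$-blocked vertex accepts $-\tau$, so $x_i(v)\le\mu(v)$. The labels may make $\mu(v)$ very small, so we will bound $x_i(v)$ relative to $\mu(v)$.

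\begin{lemma}\label{lem:recurrence}
The following hold.
\begin{enumerate}
\item[(a)] Let $0<\rho\le1$. If $v$ is $(i+2)$-tree-like and $x_i(u)\le\rho\mu(u)$ for all near out-neighbours $u$ of $v$, then
\[
x_{i+1}(v)\le\rho^{s(v)+1}\min(\mu(v),1/2).
\]
\item[(b)] If $v$ is $3$-tree-like, then $x_2(v)\le\frac34\mu(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the set of near out-neighbours of $v$, let $j=|U|$, and let $a=f_{-\tau}(v)$. For $W\subseteq U$, let $S(W)$ be the number of vertices in $W$ with sign $\tau$ minus the number with sign $-\tau$. If $S(U)\ge a$, then
\[
n_{-\tau}(v)+a\le(j+a)/2\le d(v)/2\le t(v)+1/2,
\]
so $v$ accepts $-\tau$. Hence
\begin{equation}\label{eq:G}
G_j(a)\le\min(\mu(v),1/2).
\end{equation}

(a) Let $M$ be the set of $u\in U$ that accept $-\tau$. Whether $u$ lies in $M$, and whether $u$ is $(\tau,i)$-blocked, are determined by the signs of its proper descendants in the tree of near walks from $v$. So these data are independent for different $u$, and independent of the signs on $U$.

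Condition on $M$. The vertices of $U$ still make independent contributions to $b^i_\tau(v)-h_{-\tau}(v)$. A vertex outside $M$ contributes $0$. A vertex in $M$ contributes $-1$ with probability exactly $1/2$, and contributes $1$ with probability at most $\rho/2$. So the sum is stochastically dominated by $X_{|M|}$. By Lemma~\ref{lem:walk}, the conditional probability of \eqref{eq:blocked} is at most
\[
\rho^{s(v)+1}G_{|M|}(a)\le\rho^{s(v)+1}G_j(a).
\]
Now apply \eqref{eq:G}.

(b) Let $W$ be the set of $(\tau,1)$-blocked vertices in $U$. It is independent of the signs on $U$, and it contains each $u\in U$ independently with probability $x_1(u)$. By (a) with $\rho=1$, we have $x_1(u)\le1/2$. Using additional randomness, put each $u\in U\setminus W$ into a second set $W'$ with probability $x_1(u)/(1-x_1(u))$. Then $W$ and $W'$ are disjoint and identically distributed, and the pair $(W,W')$ is independent of the signs on $U$.

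Let $\mathcal A$ be the event that $v$ accepts $-\tau$, which depends only on the signs on $U$. Let $\mathcal B$ and $\mathcal B'$ be the events $S(W)>a$ and $S(W')>a$. Every vertex of $W$ with sign $-\tau$ is happy, so $b^1_\tau(v)-h_{-\tau}(v)\le S(W)$. Thus $\mathcal A\cap\mathcal B$ occurs whenever $v$ is $(\tau,2)$-blocked, and
\[
2x_2(v)\le\Pr[\mathcal A\cap\mathcal B]+\Pr[\mathcal A\cap\mathcal B']\le\mu(v)+\Pr[\mathcal B\cap\mathcal B'].
\]
Given $(W,W')$, the events $\mathcal B$ and $\mathcal B'$ are independent, and each has probability at most $G_j(a)$. By \eqref{eq:G}, we get $\Pr[\mathcal B\cap\mathcal B']\le G_j(a)^2\le\mu(v)/2$, which proves (b).
\end{proof}

If $v$ is $(r+1)$-tree-like, then whether it is $(\tau,r)$-blocked is independent of $\sigma(v)$. So a bound on $x_r(v)$ that holds for both signs $\tau$ is also a bound on the probability that the rank of $v$ exceeds $r$. Starting from part (b) and iterating part (a) now gives the following.

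\begin{corollary}\label{cor:double}
Suppose that every vertex has slack at least $1$. If $r\ge2$ and $v$ is $(r+1)$-tree-like, then for any fixed labels, the rank of $v$ exceeds $r$ with probability at most $(3/4)^{2^{r-2}}$.\qed
\end{corollary}

\subsection{The case of zero slack}

For Theorems~\ref{thm:exact} and~\ref{thm:almost}, we may assume that every out-degree is odd or zero. Indeed, as in \cite{ALSS}, delete one out-arc at each vertex of positive even out-degree. This preserves the hypotheses, and a vertex that is majority-coloured after the deletions is majority-coloured in the original digraph.

By the \emph{basic setting} we mean that every out-degree is odd or zero, all arcs are near, and $t(v)=\lfloor d(v)/2\rfloor$ for all $v$. In this setting a sink is never blocked and has $\mu(v)=1$. Every other vertex has $\mu(v)=1/2$.

\begin{lemma}\label{lem:decay}
There is a constant $\kappa>0$ such that, in the basic setting, $x_r(v)\le\frac38(1-\kappa)^{r-2}$ whenever $r\ge2$ and $v$ is $(r+1)$-tree-like.
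\end{lemma}

\begin{proof}
Take $\kappa=2^{-400}$. The case $r=2$ follows from Lemma~\ref{lem:recurrence}(b). Suppose the statement holds for $r$, put $\rho=\frac34(1-\kappa)^{r-2}$, and let $v$ be an $(r+2)$-tree-like vertex with out-degree $d$. Then $b_\tau^r(v)-h_{-\tau}(v)$ is stochastically dominated by a sum $Y$ of $d$ independent steps, each equal to $1$ with probability $\rho/4$, to $-1$ with probability $1/4$, and to $0$ otherwise. It suffices to show that $\Pr[Y>0]\le(1-\kappa)\rho/2$.

The sum $Y$ has the same distribution as $X_K$, for an independent $K\sim\operatorname{Binomial}(d,1/2)$. So Lemma~\ref{lem:walk} gives $\Pr[Y>0]\le(1-2^{-d})\rho/2$, which is enough if $d\le400$. If $d>400$, put $z=9/(10\rho)\ge6/5$. By Markov's inequality,
\[
\Pr[Y>0]\le\frac{\E z^Y}z=\frac1z\left(1-\frac{(1-1/z)(1-\rho z)}4\right)^d\le\frac{10\rho}9e^{-d/240}\le\frac\rho4.\qedhere
\]
\end{proof}

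\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Work in the basic setting. Choose $r\ge2$ with $r=O(\log(1/\varepsilon))$ and $\frac38(1-\kappa)^{r-2}\le\varepsilon$. If the girth exceeds $2(r+1)$, then by Lemma~\ref{lem:decay} the expected number of vertices with rank greater than $r$ is at most $\varepsilon n$. Fix signs for which there are at most $\varepsilon n$ such vertices. Colour these with their signs, and colour all other vertices by the colouring rule. The result follows from Lemma~\ref{lem:correct}.
\end{proof}

\section{Exact majority colourings}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Work in the basic setting. Let $r\ge2$ be an absolute constant for which the bound in Lemma~\ref{lem:decay} is at most $10^{-4}$. Choose a positive integer $\ell=O(\log\Delta)$ such that
\begin{equation}\label{eq:ell}
9(\ell+1)^2\Delta^{2r+6}(10/11)^\ell\le1/4.
\end{equation}
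Taking $C$ large, we may assume that every ball of radius $2\ell+r+2$ contains at most one cycle. By Lemma~\ref{lem:correct}, it suffices to find signs for which all ranks are finite.

Call a directed cycle \emph{short} if its length is at most $\ell$. The short directed cycles are vertex-disjoint. On each of them, prescribe opposite signs for two vertices. Choose all other signs independently and uniformly at random.

\medskip\noindent\textit{Step 1: Selecting paths.}
For a directed walk $\gamma=v_0\dots v_k$, let $|\gamma|=k$ and $\omega(\gamma)=\prod_{i<k}1/d(v_i)$. The walks of a given length from a given vertex have total weight $\omega$ at most $1$. Hence
\[
\pi(w)=\sum_{\gamma\text{ ending at }w}0.99^{|\gamma|}\omega(\gamma)
\]
is finite and positive. Let $\Gamma$ be the set of directed paths $v_0\dots v_\ell$ such that $\pi(v_0)\ge\pi(v_i)$ for all $i$.

For any vertex $w$ and any $i\ge0$, splitting off the last $i$ arcs of a walk gives
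\[
\pi(w)\ge0.99^i\sum_{\gamma=v_0\dots v_i,\ v_i=w}\pi(v_0)\omega(\gamma).
\]
So the walks in this sum with $\pi(v_0)\ge\pi(w)$ have total weight at most $0.99^{-i}$. The continuations from $w$ of length $\ell-i$ have total weight at most $1$. Summing over $i$, we obtain
\begin{equation}\label{eq:load}
\sum_{\gamma\in\Gamma:\,w\in\gamma}\omega(\gamma)\le(\ell+1)\,0.99^{-\ell}.
\end{equation}

\medskip\noindent\textit{Step 2: The bad events.}
For a sign $\tau$ and a vertex $w$, let $Y_\tau(w)=1$ if $w$ has sign $\tau$ and is $(\tau,r)$-blocked. Let $Y_\tau(w)=-1$ if $w$ is happy with sign $-\tau$, and let $Y_\tau(w)=0$ otherwise. For an arc $vu$, let $\mathcal A_\tau(vu)$ be the event that
\[
\sigma(v)=\tau\qquad\text{and}\qquad\sum_{w\in N^+(v)\setminus\{u\}}Y_\tau(w)\ge0.
\]
For $\gamma=v_0\dots v_\ell\in\Gamma$, let $\mathcal B_\gamma$ be the event that, for some sign $\tau$, all of the events $\mathcal A_\tau(v_iv_{i+1})$ occur.

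We claim that if no $\mathcal B_\gamma$ occurs, then all ranks are finite. Applying \eqref{eq:blocked} with $i$ larger than every finite rank, we see that a vertex of infinite rank has an out-neighbour of infinite rank with the same sign. So if some rank is infinite, then there is a directed cycle of infinite-rank vertices with a common sign $\tau$. For each arc $vu$ of this cycle, $v$ is $(\tau,r+1)$-blocked, so $\sum_{w\in N^+(v)}Y_\tau(w)\ge1$ and $\mathcal A_\tau(vu)$ occurs. The cycle is not short, because of the prescribed signs. Following it for $\ell$ steps from a vertex maximising $\pi$ gives a path $\gamma\in\Gamma$ for which $\mathcal B_\gamma$ occurs. This proves the claim.

\medskip\noindent\textit{Step 3: The probability of a bad event.}
Fix $\gamma=v_0\dots v_\ell\in\Gamma$. We will show that
\begin{equation}\label{eq:path}
\Pr[\mathcal B_\gamma]\le9\Delta\cdot0.9^\ell\,\omega(\gamma).
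\end{equation}
Let $H$ be the union of the directed walks from $v_0$ of length at most $\ell+r+1$. The event $\mathcal B_\gamma$ depends only on the signs in $H$. At most one short directed cycle meets $H$, so at most two of these signs are prescribed. At the cost of a factor of $4$, we may therefore assume that all signs are uniformly random.

Extend $\gamma$ to a spanning tree $R$ of $H$ in which all arcs are directed away from $v_0$. Since $H$ contains at most one cycle, it has at most one arc outside $R$. For $0\le i<\ell$, let $R_i$ be the vertex set of the subtree of $R$ rooted at $v_i$, with the subtree rooted at $v_{i+1}$ removed. The sets $R_i$ are disjoint.

By Lemma~\ref{lem:local}, the event $\mathcal A_\tau(v_iv_{i+1})$ is determined by the signs on the directed walks from $v_i$ of length at most $r+2$ that do not begin with the arc $v_iv_{i+1}$. Call $i$ \emph{clean} if all these walks lie in $R$. If $i$ is not clean, then $R_i$ contains the tail of the unique arc of $H$ outside $R$. So at most one index is not clean. For clean $i$, the event depends only on the signs in $R_i$, so the events with clean indices are independent.

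Let $i$ be clean, and put $d=d(v_i)$. The out-neighbours $w\ne v_{i+1}$ of $v_i$ are $(r+1)$-tree-like. The corresponding variables $Y_\tau(w)$ are independent of each other and of $\sigma(v_i)$. Each equals $1$ with probability at most $10^{-4}/2$, and equals $-1$ with probability at least $1/4$. Hence
\[
\E\,100^{Y_\tau(w)}\le\frac34+\frac1{400}+\frac1{200}<0.76.
\]
By Markov's inequality,
\[
\Pr[\mathcal A_\tau(v_iv_{i+1})]\le\tfrac12\cdot0.76^{d-1}\le0.9/d.
\]
For the last inequality, note that over positive integers $\frac d2\cdot0.76^{d-1}$ is maximised at $d=4$, where it is less than $0.88$.

For an index that is not clean, we use the trivial bound $1\le(\Delta/0.9)(0.9/d(v_i))$. Multiplying these estimates, and including the factor of $4$ and the two choices of $\tau$, proves \eqref{eq:path}.

\medskip\noindent\textit{Step 4: Applying the local lemma.}
The event $\mathcal B_\gamma$ depends only on signs within distance $r+2$ of $\gamma$. So if it shares a variable with $\mathcal B_{\gamma'}$, then $\gamma'$ passes through a vertex within distance $2r+4$ of $\gamma$. There are at most $(\ell+1)\Delta^{2r+5}$ such vertices. By \eqref{eq:load} and \eqref{eq:path}, the probabilities of all these events $\mathcal B_{\gamma'}$, including $\mathcal B_\gamma$, sum to at most the left-hand side of \eqref{eq:ell}. By Lemma~\ref{lem:lll}, there is a choice of signs for which no $\mathcal B_\gamma$ occurs.
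\end{proof}

\section{Arbitrary in-degrees}\label{sec:out}

In this section we prove Theorem~\ref{thm:out}. The following lemma takes the place of a bound on the in-degrees.

\begin{lemma}\label{lem:height}
Let $D$ have maximum out-degree at most $\Delta$, where $\Delta\ge1$. Then we can assign an integer \emph{height} $\lambda(v)$ to each vertex $v$ so that the following hold.
\begin{enumerate}
\item[(a)] For every arc $vw$ we have $\lambda(w)\ge\lambda(v)-1$.
\item[(b)] Let $w$ be a vertex and let $L,T\ge0$ be integers. Then at most $(2\Delta)^{L+T+2}$ vertices $v$ with $\lambda(v)\ge\lambda(w)-T$ have a directed walk of length at most $L$ to $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(w)$ be the sum of $(2\Delta)^{-|\gamma|}$ over all directed walks $\gamma$ ending at $w$. This is finite, since the walks from any one vertex contribute at most $2$. Put $\lambda(w)=\lfloor\log_{2\Delta}\phi(w)\rfloor$.

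If $V_k$ is the set of vertices with a directed walk of length $k$ to $w$, then
\[
\phi(w)\ge(2\Delta)^{-k}\sum_{v\in V_k}\phi(v).
\]
Taking $k=1$ gives (a). If $\lambda(v)\ge\lambda(w)-T$, then $\phi(v)\ge(2\Delta)^{-T-1}\phi(w)$. So $V_k$ contains at most $(2\Delta)^{k+T+1}$ such vertices, and summing over $k\le L$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
For an integer $r\ge2$, put
\[
T=2r(r+1),\qquad L=2(r+1)^2,\qquad N=(2\Delta)^{2L},\qquad p=(3/4)^{2^{r-2}}.
\]
Since $L\log(4N^2)=O(r^4\log\Delta)$, we can choose $r=O(\log\log\Delta)$ such that
\begin{equation}\label{eq:r}
p\,(4N^2)^L<1.
\end{equation}
Taking $C$ large, we may assume that the girth exceeds $2L$. Thus distinct directed walks of length at most $L$ from the same vertex have distinct ends. This is the only way in which we use the girth.

Let $t(v)=\lceil d(v)/2\rceil$, so that every slack is at least $1$. Take heights as in Lemma~\ref{lem:height}. Declare an arc $vw$ to be far if $\lambda(w)>\lambda(v)+2r$, and near otherwise.

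\medskip\noindent\textit{Step 1: From signs to a colouring.}
Let $B(v)$ be the set of ends of the near walks from $v$ of length at most $r+1$. The heights in $B(v)$ lie in the interval
\[
J(v)=[\lambda(v)-r-1,\ \lambda(v)+T].
\]
Say that $w$ is a \emph{pin} of $v$ if it can be reached from $v$ by a near walk of length at most $r$ followed by one far arc. In that case
\begin{equation}\label{eq:pin}
\lambda(w)\ge\lambda(v)+r+1.
\end{equation}

Given any signs, we define a colouring $c$ in decreasing order of height, labelling each far arc with the colour of its head. When we come to $v$, its pins have already been coloured. By Lemma~\ref{lem:local}, their colours and the signs on $B(v)$ determine whether $v$ has rank at most $r$. If it does, they also determine the colour prescribed by the colouring rule, and we let $c(v)$ be this colour. Otherwise we put $c(v)=\sigma(v)$.

The resulting colouring and labels satisfy the hypotheses of Lemma~\ref{lem:correct}. So, writing $\mathcal E_v$ for the event that the rank of $v$ exceeds $r$, it suffices to find signs for which no $\mathcal E_v$ occurs. All probabilities below refer to independent uniformly random signs.

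\medskip\noindent\textit{Step 2: Conditioning on the high signs.}
By \eqref{eq:pin} and induction, both $c(w)$ and $\mathcal E_w$ are determined by the signs at heights at least $\lambda(w)-r-1$.

Fix $v$, and condition on arbitrary values of all signs at heights greater than $\lambda(v)+T$. Consider sequences $v=w_0,w_1,\dots,w_k$ in which each vertex is a pin of the previous one. If $k=2r+2$, then \eqref{eq:pin} gives
\[
\lambda(w_k)-r-1\ge\lambda(v)+(2r+1)(r+1)>\lambda(v)+T,
\]
so $c(w_k)$ is determined by the conditioning. Let $B'(v)$ be the union of the sets $B(w_k)$ over all such sequences with $1\le k\le2r+1$. Unwinding the definition of $c$, we see that under our conditioning, the colours of the pins of $v$ are determined by the signs on $B'(v)$.

Every vertex of $B'(v)$ is the end of a directed walk from $v$ that uses a far arc and has length at most $(2r+2)(r+1)=L$. By the girth assumption, $B'(v)$ is therefore disjoint from $B(v)$. Moreover, none of the signs on $B(v)$ has been conditioned on. So if we further condition on the signs on $B'(v)$, then all labels relevant to $\mathcal E_v$ are fixed, while the signs on $B(v)$ remain independent and uniform. Corollary~\ref{cor:double} now gives
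\begin{equation}\label{eq:conditional}
\Pr[\mathcal E_v\mid\text{the signs at heights greater than }\lambda(v)+T]\le p
\end{equation}
for every outcome of these signs.

Let $I(v)$ be the set of vertices in $B(v)\cup B'(v)$ with height at most $\lambda(v)+T$. Under the conditioning in \eqref{eq:conditional}, the event $\mathcal E_v$ is determined by the signs on $I(v)$. Every vertex in $I(v)$ is reachable from $v$ by a directed walk of length at most $L$, so $|I(v)|\le N$. By Lemma~\ref{lem:height}(b), and since $T+2\le L$, every vertex lies in at most $N$ of the sets $I(v)$.

\medskip\noindent\textit{Step 3: Choosing the signs.}
We fix the signs one height at a time, from the top down. Let $q_v$ be the conditional probability of $\mathcal E_v$ given the signs fixed so far. We maintain the inequalities
\begin{equation}\label{eq:invariant}
q_v\le p\,(4N^2)^{m_v},
\end{equation}
where $m_v$ is the number of heights in $J(v)$ that have been processed. As long as $m_v=0$, this follows by averaging \eqref{eq:conditional}, whatever choices have been made. Once the signs at all heights in and above $J(v)$ are fixed, $\mathcal E_v$ is determined and $q_v$ no longer changes.

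Suppose that \eqref{eq:invariant} holds, and that we are about to process height $y$. Choose the signs at this height at random. For each $v$ with $y\in J(v)$, let $\mathcal F_v$ be the event that the new value of $q_v$ is more than $4N^2$ times the old value. The expectation of the new value is the old value, so $\Pr[\mathcal F_v]\le1/(4N^2)$ by Markov's inequality.

All signs above height $\lambda(v)+T$ have already been fixed. So by Step 2, $\mathcal F_v$ depends only on the signs in $I(v)$ at height $y$. It therefore shares a variable with at most $N^2$ of these events, including itself. By Lemma~\ref{lem:lll}, we can fix the signs at height $y$ so that no $\mathcal F_v$ occurs. This preserves \eqref{eq:invariant}.

The interval $J(v)$ contains $T+r+2\le L$ integers. So when all signs have been fixed, \eqref{eq:r} and \eqref{eq:invariant} give $q_v<1$ for every $v$. At this point each $q_v$ is $0$ or $1$. Hence no $\mathcal E_v$ occurs, and $c$ is the desired colouring.
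\end{proof}

\end{document}
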